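\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\rd}{\bR^{d}}
\newcommand{\rdd}{\bR^{2d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\f}{\varphi}
\newcommand{\Sj}{M^{\infty,1}_{1\otimes v_s}}

\begin{document}

\title[Wigner analysis: a short proof]{Wigner analysis of pseudodifferential operators and wave fronts: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cordero and Rodino proved that a Weyl operator acts on $\tau$-Wigner distributions as a Weyl operator in twice as many variables. For symbols in $S^0_{0,0}$ they deduced that the resulting kernel is almost diagonal and that the Wigner wave front set does not increase. We give a short proof of these results in their full generality, including Sj\"ostrand symbols and weighted modulation spaces. It rests on one change of variables and Young's inequality. The wave front inclusion becomes a single weighted $L^2$ estimate, whose weight is built from the distance to the complement of a cone. Metaplectic operators, cut-off functions and continuity theorems for pseudodifferential operators are not needed.
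\end{abstract}

\maketitle

\section{Introduction}

Since Wigner's paper of 1932 \cite{Wigner}, a standard way to study an operator $P$ in phase space has been to look for an operator $K$ that sends the Wigner distribution of $f$ to that of $Pf$. Cordero and Rodino \cite{CR} carried out this programme for pseudodifferential operators and drew microlocal consequences from it. The purpose of this note is to simplify their proof.

\begin{definition}
For $\tau\in[0,1]$ and $f,g\in L^2(\rd)$, the $\tau$-Wigner distribution is
\begin{equation}\label{Wtau}
W_\tau(f,g)(x,\xi)=\int_{\rd}e^{-2\pi i t\xi}f(x+\tau t)\overline{g(x-(1-\tau)t)}\,dt .
\end{equation}
We write $W_\tau f=W_\tau(f,f)$ and $W=W_{1/2}$.
\end{definition}

Let $\Op(a)$ denote the Weyl operator with symbol $a$, and $S^0_{0,0}$ the class of smooth functions that are bounded together with all their derivatives. The other function spaces are recalled in Section 2. Throughout, a point $Z=(z,\zeta)\in\bR^{4d}$, with $z=(x,\xi)$ and $\zeta=(u,v)$, is identified with the pair of points of $\rdd$
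\begin{equation}\label{pq}
p=\big(x-\tau v,\ \xi+(1-\tau)u\big),\qquad q=\big(x+(1-\tau)v,\ \xi-\tau u\big).
\end{equation}
The map $Z\mapsto(p,q)$ is a linear bijection that preserves Lebesgue measure.

The main result of \cite{CR} is a chain of three statements. We give them in the general form reached in Sections 4 and 5 of that paper, whose arXiv numbering we follow. The first identifies $K$.

\begin{theorem}\label{T1}
Let $\tau\in[0,1]$, $a_1,a_2\in\cS'(\rdd)$ and $c(Z)=a_1(p)\overline{a_2(q)}$. Then, for $f,g\in\cS(\rd)$,
\begin{equation}\label{inter}
W_\tau\big(\Op(a_1)f,\Op(a_2)g\big)=\Op(c)\,W_\tau(f,g).
\end{equation}
If $a_1,a_2\in\Sj(\rdd)$ with $s\ge0$, then $c\in\Sj(\bR^{4d})$, and \eqref{inter} holds in $\cM^r_{v_s}(\rdd)$ for all $f,g\in\cM^r_{v_s}(\rd)$, $1\le r\le\infty$.
\end{theorem}

The choices $(a_1,a_2)=(a,1)$, $(1,a)$, $(a,a)$ give the three identities of \cite[Theorem 5.1]{CR}. For $\tau=1/2$, the first choice gives \cite[Proposition 1.2]{CR}, and the first two applied in succession give \cite[Theorem 1.3]{CR}. For \cite[Theorem 4.3]{CR} see Remark \ref{Rquant}. The second statement contains \cite[Theorem 1.4]{CR}.

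\begin{theorem}\label{T2}
Let $\tau\in[0,1]$, $a\in S^0_{0,0}(\rdd)$, and let $k$ be the kernel of $K=\Op(c)$, where $c(Z)=a(p)\overline{a(q)}$. For every real $N\ge0$, the distribution $\la z-w\ra^Nk(z,w)$ is the kernel of a Weyl operator with symbol in $S^0_{0,0}(\bR^{4d})$. This operator is bounded on $L^2(\rdd)$ and on every $\cM^r_{v_s}(\rdd)$.
\end{theorem}

\begin{definition}
Let $f\in L^2(\rd)$. A point $z_0\in\rdd\setminus\{0\}$ lies outside the $\tau$-Wigner wave front set $WF_\tau(f)$ if it belongs to an open cone $\Gamma\subset\rdd\setminus\{0\}$ such that
\begin{equation}\label{WF}
\int_\Gamma|z|^{2N}|W_\tau f(z)|^2\,dz<\infty\qquad\text{for all integers }N\ge0 .
\end{equation}
\end{definition}

The last statement is the microlocality theorem, \cite[Theorem 1.6]{CR}, proved there for $0<\tau<1$.

\begin{theorem}\label{T3}
Let $\tau\in[0,1]$, $a\in S^0_{0,0}(\rdd)$ and $f\in L^2(\rd)$. Then
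\[
WF_\tau(\Op(a)f)\subset WF_\tau(f).
\]
\end{theorem}

In \cite{CR}, the identity \eqref{inter} comes from the metaplectic representation and the symplectic covariance of the Weyl calculus. Its extension to modulation spaces takes two separate norm estimates for $W_\tau$, a lemma on products and linear substitutions of symbols, and a quoted continuity theorem. Microlocality is then deduced from \eqref{inter} and the decay of $k$, by means of four nested cones, two cut-off functions and the Calder\'on--Vaillancourt theorem for amplitudes \cite{CV}. Cordero, Giacchi and Rodino \cite{CGR2} carry this argument over to a class of metaplectic Wigner distributions. Giacchi and Tramontana \cite{GT} reach all such distributions, again through Wigner kernels.

Our starting point is that, in the coordinates \eqref{pq}, the short-time Fourier transform of $W_\tau(f,g)$ is a function of $p$ times a function of $q$. Each assertion in dimension $2d$ then splits into two assertions in dimension $d$. In particular, Theorem \ref{T3} is obtained directly: its proof uses neither the operator $K$ nor Theorems \ref{T1} and \ref{T2}. The only results quoted without proof are the textbook facts listed in Section 2.

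The two lemmas we need are known, and are proved here in full. The product formula \eqref{prod} is \cite[Lemma 14.5.1]{G01} for $\tau=1/2$ and \cite[Lemma 2.3]{CNT} in general. It serves in \cite{CR} to estimate modulation norms and to compare wave front sets, and its variant \eqref{WW} is related to Janssen's interference formula \cite{Janssen}. Lemma \ref{L2} is Gr\"ochenig's almost diagonalization \cite{G06}, the type of estimate used by Rodino and Wahlberg \cite{RW} for the Gabor wave front set. Intertwining relations like \eqref{inter} belong to the theory of Bopp operators \cite{dG}. Tensor product estimates for modulation norms appear in \cite{CGP}, and a different link between Wigner kernels and Gabor matrices in \cite{CGR}. Weights built from a distance function are familiar from Agmon estimates. What we contribute is the way these tools are combined, in particular the reduction of Theorem \ref{T3} to the weighted inequality \eqref{weighted}.

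Section 2 fixes the notation, Section 3 contains the two lemmas, and Section 4 the proofs of the theorems.

\section{Preliminaries and function spaces}

\textbf{Notations.} The pairing $\la\cdot,\cdot\ra$ is conjugate-linear in its second argument. We set $\check f(t)=f(-t)$, $\la z\ra=(1+|z|^2)^{1/2}$ and $v_s(z)=\la z\ra^s$. In any dimension, the symmetric time-frequency shifts and the short-time Fourier transform (STFT) are
\[
\rho(x,\xi)f(t)=e^{2\pi i\xi(t-x/2)}f(t-x),\qquad V_\f f(z)=\la f,\rho(z)\f\ra ,
\]
for $f\in\cS'$ and $\f\in\cS$. This STFT differs from the usual one by a factor of modulus one. If $F,G,\mu,\omega\ge0$ and $\mu(X+Y)\le\mu(X)\omega(Y)$, then $\mu\,(G*F)\le(\omega G)*(\mu F)$, so Young's inequality gives
\begin{equation}\label{Young}
\|\mu\,(G*F)\|_r\le\|\omega G\|_1\|\mu F\|_r,\qquad 1\le r\le\infty .
\end{equation}

\subsection{Modulation spaces}
For $s\ge0$, $1\le r\le\infty$ and a window $\f\in\cS\setminus\{0\}$, the spaces $M^r_{v_s}$ and $\Sj$ consist of the tempered distributions for which
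\[
\|f\|_{M^r_{v_s}}=\|v_sV_\f f\|_r,\qquad
\|f\|_{\Sj}=\int\sup_x|V_\f f(x,\xi)|\,\la\xi\ra^s\,d\xi ,
\]
respectively, is finite. The closure of $\cS$ in $M^r_{v_s}$ is denoted by $\cM^r_{v_s}$. We use the following facts from \cite[Chapter 11]{G01}. These are Banach spaces, and different windows give equivalent norms. One has $\cM^2_{v_0}=L^2$ and $M^1_{v_s}\subset\cM^r_{v_s}$. Finally, if $\|\f\|_2=1$ and $f\in\cS$, then $V_\f f\in\cS$ and
\begin{equation}\label{inv}
f=\int V_\f f(w)\,\rho(w)\f\,dw ,
\end{equation}
with convergence in $\cS$. In particular, a tempered distribution is determined by its STFT.

\subsection{Wigner distributions and Weyl operators}
Formula \eqref{Wtau} applies to $f\otimes\bar g$ a measure-preserving linear substitution and a partial Fourier transform. Both are unitary on $L^2$ and are automorphisms of $\cS$ and $\cS'$. Hence $W_\tau$ maps $\cS\times\cS$ to $\cS$, is defined on $\cS'\times\cS'$, and satisfies Moyal's identity
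\begin{equation}\label{Moyal}
\la W_\tau(f,g),W_\tau(\f,\psi)\ra=\la f,\f\ra\overline{\la g,\psi\ra},\qquad f,g\in\cS',\quad\f,\psi\in\cS .
\end{equation}
For $a\in\cS'(\rdd)$, the Weyl operator $\Op(a):\cS(\rd)\to\cS'(\rd)$ is defined by
\begin{equation}\label{Weyl}
\la\Op(a)f,g\ra=\la a,W(g,f)\ra .
\end{equation}
Its kernel is $\kappa(\frac{x+y}2,x-y)$, where $\kappa$ is the inverse Fourier transform of $a$ in the second variable.

\section{Time-frequency shifts and $\tau$-Wigner distributions}

\subsection{The product formula}

\begin{lemma}\label{L1}
Let $Z$ and $(p,q)$ be related by \eqref{pq}. For $\f,\psi\in\cS(\rd)$ and $f,g\in\cS'(\rd)$,
\begin{align}
W_\tau(\rho(p)\f,\rho(q)\psi)&=\rho(Z)W_\tau(\f,\psi),\label{cov}\\
V_{W_\tau(\f,\psi)}W_\tau(f,g)(Z)&=V_\f f(p)\,\overline{V_\psi g(q)}.\label{prod}
\end{align}
\end{lemma}

\begin{proof}
Write $p=(p_1,p_2)$, $q=(q_1,q_2)$. At $w=(y,\eta)$, the left-hand side of \eqref{cov} is
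\[
\int e^{2\pi i\theta}\,\f(y+\tau t-p_1)\,\overline{\psi(y-(1-\tau)t-q_1)}\,dt,
\]
where $\theta=-t\eta+p_2(y+\tau t-p_1/2)-q_2(y-(1-\tau)t-q_1/2)$. Put $t'=t+v$. The arguments of $\f$ and $\psi$ become $y-x+\tau t'$ and $y-x-(1-\tau)t'$. By \eqref{pq},
\[
p_2-q_2=u,\qquad \tau p_2+(1-\tau)q_2=\xi,\qquad p_1p_2-q_1q_2=xu-\xi v,
\]
so that $\theta=-t'(\eta-\xi)+\zeta(w-z/2)$. The integral is therefore $e^{2\pi i\zeta(w-z/2)}W_\tau(\f,\psi)(w-z)$, which proves \eqref{cov}. Pairing \eqref{cov} with $W_\tau(f,g)$ and using \eqref{Moyal} gives \eqref{prod}.
\end{proof}

\subsection{Weyl operators and the STFT}
Given $\f\in\cS(\rd)$ with $\|\f\|_2=1$, and $a\in\cS'(\rdd)$, set
\[
H_a(y)=\sup_{w\in\rdd}|\la\Op(a)\rho(w)\f,\rho(w+y)\f\ra|,\qquad y\in\rdd .
\]

\begin{lemma}\label{L2}
Let $s\ge0$.

\emph{(i)} We have $a\in\Sj$ if and only if $v_sH_a\in L^1$. This is the case if $a\in S^0_{0,0}$.

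\emph{(ii)} If $a\in\Sj$, then $\Op(a)$ extends to a bounded operator on $L^2$ and on $\cM^r_{v_s}$, $1\le r\le\infty$, and
\begin{equation}\label{dom}
|V_\f(\Op(a)f)|\le H_a*|V_\f f|,\qquad f\in L^2(\rd).
\end{equation}
\end{lemma}

\begin{proof}
(i) For $\tau=1/2$, \eqref{pq} reads $Z=(\frac{p+q}2,J(p-q))$, where $J(y_1,y_2)=(y_2,-y_1)$. By \eqref{Weyl} and \eqref{cov}, $\la\Op(a)\rho(q)\f,\rho(p)\f\ra=V_{W\f}a(Z)$. Thus $H_a(y)=\sup_z|V_{W\f}a(z,Jy)|$, and $\|v_sH_a\|_1$ is the $\Sj$-norm of $a$ for the window $W\f$. If $a\in S^0_{0,0}$, each derivative of $a\,\overline{W\f(\cdot-z)}$ is bounded in $L^1$ uniformly in $z$. Taking Fourier transforms shows that $H_a$ is rapidly decreasing.

(ii) For $f\in\cS$, \eqref{inv} gives
\[
V_\f(\Op(a)f)(z)=\int\la\Op(a)\rho(w)\f,\rho(z)\f\ra\,V_\f f(w)\,dw ,
\]
whence \eqref{dom}. By \eqref{Young} and $v_s(z+w)\le2^{s/2}v_s(z)v_s(w)$, we get $\|\Op(a)f\|_{M^r_{v_s}}\lesssim\|f\|_{M^r_{v_s}}$. The case $r=1$ shows that $\Op(a)f\in M^1_{v_s}\subset\cM^r_{v_s}$, so $\Op(a)$ extends to $\cM^r_{v_s}$ by density. Taking $r=2$ and weight $v_0$ covers $L^2$. Finally, \eqref{dom} extends to $f\in L^2$, because convergence in $L^2$ implies uniform convergence of the STFT.
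\end{proof}

\section{Wigner kernels and wave front sets}

We fix $\f\in\cS(\rd)$ with $\|\f\|_2=1$. In dimension $2d$ we use the window $\Phi=W_\tau\f$, which also has norm one. By \eqref{pq},
\begin{equation}\label{size}
\la Z\ra\lesssim\la p\ra\la q\ra .
\end{equation}

\subsection{The action of Weyl operators on $\tau$-Wigner distributions}

\begin{proof}[Proof of Theorem \ref{T1}]
The definitions give $W(F,G)(X)=2^nV_{\check G}F(2X)$ for $F,G\in\cS(\bR^n)$, and $W_\tau(f,g)^\vee=W_\tau(\check f,\check g)$. So \eqref{prod}, evaluated at $2Z$, says that for $f,g,h_1,h_2\in\cS(\rd)$
\begin{equation}\label{WW}
W\big(W_\tau(h_1,h_2),W_\tau(f,g)\big)(Z)=W(h_1,f)(p)\,\overline{W(h_2,g)(q)}.
\end{equation}
Pair this with $c(Z)=a_1(p)\overline{a_2(q)}$ and use \eqref{Weyl}:
\begin{equation}\label{split}
\la\Op(c)W_\tau(f,g),W_\tau(h_1,h_2)\ra=\la\Op(a_1)f,h_1\ra\,\overline{\la\Op(a_2)g,h_2\ra}.
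\end{equation}
Take $h_1=\rho(p)\f$ and $h_2=\rho(q)\f$. By Lemma \ref{L1}, \eqref{split} then states that the two sides of \eqref{inter} have the same STFT. This proves \eqref{inter} for $f,g\in\cS$.

Now let $a_1,a_2\in\Sj$. If $f$ and $g$ in \eqref{split} are also time-frequency shifts of $\f$, then \eqref{cov} yields
\[
H_c(Z)=H_{a_1}(p)H_{a_2}(q).
\]
Hence $c\in\Sj$, by \eqref{size} and Lemma \ref{L2}(i). In the same way, \eqref{prod} and \eqref{size} give
\[
\|W_\tau(f,g)\|_{M^r_{v_s}}\lesssim\|f\|_{M^r_{v_s}}\|g\|_{M^r_{v_s}} .
\]
Together with Lemma \ref{L2}(ii) in dimensions $d$ and $2d$, this shows that both sides of \eqref{inter} are continuous maps from $\cM^r_{v_s}(\rd)\times\cM^r_{v_s}(\rd)$ to $\cM^r_{v_s}(\rdd)$. They agree on the dense set $\cS\times\cS$, hence everywhere.
\end{proof}

\begin{remark}\label{Rquant}
For $\sigma\in[0,1]$, the $\sigma$-quantization, in which the symbol is evaluated at $((1-\sigma)x+\sigma y,\xi)$, is $\Op_\sigma(a)=\Op(U_\sigma a)$. Here $U_\sigma$ is the Fourier multiplier with symbol $e^{2\pi i(\sigma-1/2)uv}$, an automorphism of $\cS'$. Thus \eqref{inter} with $a_1=U_\sigma a$ and $a_2=1$ reads
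\[
W_\tau(\Op_\sigma(a)f,g)=\Op_\sigma(b)W_\tau(f,g),\qquad b=U_\sigma^{-1}\big[(U_\sigma a)(p)\big],
\]
for $a\in\cS'$ and $f,g\in\cS$. This is \cite[Theorem 4.3]{CR}.
\end{remark}

\subsection{Off-diagonal decay}
For even $N$, the next argument is the integration by parts used in \cite{CR}.

\begin{proof}[Proof of Theorem \ref{T2}]
By the Leibniz rule, $c\in S^0_{0,0}(\bR^{4d})$. Choose an integer $L$ with $2L>N+2d$. All derivatives of $\la\cdot\ra^{N-2L}$ are integrable on $\rdd$, so its Fourier transform $\beta$ is rapidly decreasing, and in particular integrable. Therefore
\[
c_N=\beta*_\zeta\Big(1-\frac{\Delta_\zeta}{4\pi^2}\Big)^Lc\ \in\ S^0_{0,0}(\bR^{4d}).
\]
The inverse Fourier transform $\zeta\to t$ of $c_N$ is $\la t\ra^N$ times that of $c$. Hence $\Op(c_N)$ has kernel $\la z-w\ra^Nk(z,w)$. It is bounded by Lemma \ref{L2}.
\end{proof}

\subsection{The $\tau$-Wigner wave front set}

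\begin{proof}[Proof of Theorem \ref{T3}]
Put $A=\Op(a)$. We first show that
\begin{equation}\label{weighted}
\|m\,W_\tau(Af)\|_2\lesssim\|m\,W_\tau f\|_2
\end{equation}
for every continuous $m>0$ on $\rdd$ such that, for some $N\ge0$,
\begin{equation}\label{moderate}
m(z+y)\le m(z)(1+|y|)^N,\qquad z,y\in\rdd .
\end{equation}
For $h\in L^2(\rd)$ let
\[
F_h(Z)=|V_\Phi W_\tau h(Z)|=|V_\f h(p)|\,|V_\f h(q)|,
\]
where the equality is \eqref{prod}. Plancherel's theorem in $\zeta$ gives
\begin{equation}\label{norm}
\|m(z)F_h\|_2^2=\iint|W_\tau h(w)|^2|\Phi(y)|^2m(w-y)^2\,dy\,dw\asymp\|m\,W_\tau h\|_2^2 ,
\end{equation}
since $m(w-y)/m(w)$ lies between $(1+|y|)^{-N}$ and $(1+|y|)^N$. Applying \eqref{dom} at $p$ and at $q$, we find
\[
F_{Af}\le G*F_f,\qquad G(Z)=H_a(p)H_a(q).
\]
By \eqref{size} and Lemma \ref{L2}(i), $(1+|z|)^NG\in L^1(\bR^{4d})$. So \eqref{Young} gives $\|m(z)F_{Af}\|_2\lesssim\|m(z)F_f\|_2$, which by \eqref{norm} is \eqref{weighted}.

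Now let $z_0\notin WF_\tau(f)$, with $\Gamma$ as in \eqref{WF}, and set
\[
\delta(z)=\operatorname{dist}(z,\rdd\setminus\Gamma),\qquad m=(1+\delta)^N .
\]
The triangle inequality gives \eqref{moderate}. Moreover $m=1$ outside $\Gamma$, and $m(z)\le(1+|z|)^N$. Since $W_\tau f\in L^2$, \eqref{WF} shows that $m\,W_\tau f\in L^2$. By \eqref{weighted}, $m\,W_\tau(Af)\in L^2$ for every $N$.

The function $\delta$ is continuous and positively homogeneous of degree one, and $\delta(z_0)>0$. For small $\varepsilon>0$, the set $\Gamma'=\{z:\delta(z)>\varepsilon|z|\}$ is therefore an open cone containing $z_0$. On it $m(z)\ge\varepsilon^N|z|^N$. Thus \eqref{WF} holds for $Af$ on $\Gamma'$, and $z_0\notin WF_\tau(Af)$.
\end{proof}

\begin{remark}
The proof has two further consequences, neither of which is used above.

(i) For a fixed real $N\ge0$ it only requires $a\in M^{\infty,1}_{1\otimes v_N}$. Such symbols therefore do not enlarge the wave front set defined by the single exponent $N$ in \eqref{WF}.

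(ii) A metaplectic Wigner distribution $W_\cA(f,g)=\mu(\cA)(f\otimes\bar g)$ satisfies \eqref{Moyal}. By the defining property of the metaplectic operator $\mu(\cA)$, it also satisfies \eqref{cov}, with $Z=\cA(p_1,q_1,p_2,-q_2)$. So the proof applies unchanged to $W_\cA$, and recovers the microlocality theorems for Weyl operators of \cite{CGR2,GT}.
\end{remark}

\end{document}
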